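\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp Regularity of the Milne Problem with Geometric Correction in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\e$-Milne problem for the kinetic boundary layer of a uniformly convex 3D domain. Guo and Wu treated layers of length $L=\e^{-n}$, $n<2/5$, and stated weighted $W^{1,\infty}$ bounds of size $|\ln\e|^8$. We prove uniform exponential decay for every $L$ below the focal distance, and derivative bounds without any logarithm for $L$ up to an arbitrary fixed fraction of it. These bounds contain an exponentially small singular term created by the reflecting wall at $\eta=L$. An explicit solution shows that this term cannot be omitted, so the earlier statement needs a correction. On the half-line the term is absent and we obtain uniform estimates of every order. In particular, all tangential derivatives are then bounded up to the grazing set.
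\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Formulation}

The boundary layer problem of this paper comes from the steady neutron transport equation
\[
\e\,\vec w\cdot\nabla_{\vec x}u+u-\bar u=0,\qquad (\vec x,\vec w)\in\Omega\times\mathbb S^2,
\]
where $\Omega\subset\R^3$ is uniformly convex, $\e$ is the Knudsen number and $\bar u$ is the velocity average. Near $\p\Omega$, let $\e\eta$ be the distance to the boundary and let $\tau=(\tau_1,\tau_2)$ be local coordinates on $\p\Omega$. With the outer normal $\vec\nu$, the principal directions $\vec t_i$ and the principal radii $R_i(\tau)$, write
\[
\vec w=-\sin\phi\,\vec\nu+\cos\phi\sin\psi\,\vec t_1+\cos\phi\cos\psi\,\vec t_2,\qquad |\phi|\le\tfrac\pi2,\quad \psi\in\R/2\pi\mathbb Z .
\]
Up to terms $O(\e)\p_{\tau_i}$ and $O(\e)\p_\psi$, the streaming operator becomes
\begin{equation}\label{T}
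T=\sin\phi\,\p_\eta+F\cos\phi\,\p_\phi,\qquad
F=-\e\Big(\frac{\sin^2\psi}{R_1-\e\eta}+\frac{\cos^2\psi}{R_2-\e\eta}\Big).
\end{equation}
The $\e$-Milne problem with geometric correction, as posed by Guo and Wu \cite{GW3D}, is
\begin{equation}\label{milne}
\left\{\begin{aligned}
Tf+f-\bar f&=S &&\text{for }0<\eta<L,\\
f(0,\phi,\psi)&=h(\phi,\psi)&&\text{for }\phi>0,\\
f(L,\phi,\psi)&=f(L,-\phi,\psi),
\end{aligned}\right.
\qquad
\bar f=\frac1{4\pi}\iint f\cos\phi\ud\phi\ud\psi .
\end{equation}
Here $\tau$ is a parameter in an open subset of $\R^2$, on which $h$ and $S$ may also depend. We assume that $0<R_{\min}\le R_i\le R_{\max}$ and that $R_i$ is $C^1$ with bounded gradient. The force $F$ is regular as long as $L$ is less than the focal distance $R_{\min}/\e$.

The wall at $\eta=L$ is artificial, and we also consider the problem without it. Fix $\theta\in(0,1)$ and a smooth function $\Upsilon:\R\to\R$ with $|\Upsilon|\le\frac{1+\theta}2R_{\min}$, such that $\Upsilon(x)=x$ for $|x|\le\theta R_{\min}$ and $\Upsilon'(x)=0$ for $|x|\ge R_{\min}$. Put
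\begin{equation}\label{a}
a(x,\psi,\tau)=\frac{\sin^2\psi}{R_1-\Upsilon(x)}+\frac{\cos^2\psi}{R_2-\Upsilon(x)},\qquad\text{so that}\quad 0<a_0\le a\le a_1 .
\end{equation}
Then $F=-\e a(\e\eta,\psi,\tau)$ for $\e\eta\le\theta R_{\min}$. By the \emph{half-line problem}, or the case $L=\infty$, we mean the first two lines of \eqref{milne} with $F=-\e a(\e\eta,\psi,\tau)$ for all $\eta>0$.

\subsection{Main Result}

Let $\nm{G}_K=\nm{\ue^{K\eta}G}_{L^\infty}$. We take $f_L=\bar f(L)$ as the end state; for $L=\infty$ this means the limit $f_\infty$. Define the potential and the kinetic distance by
\[
V(\eta,\psi)=-\int_0^\eta F(z,\psi)\ud z,\qquad \zeta=\big(1-\ue^{-2V}\cos^2\phi\big)^{1/2}.
\]
This is the weight of \cite{GW3D}. It vanishes only on the grazing set $\{\eta=0,\ \phi=0\}$.

\begin{theorem}[Well-Posedness and Decay]\label{main1}
Let $\e>0$, $0<L<R_{\min}/\e$ and $0<K_0<\min\{1,K\}$. If $\nm h_{L^\infty}+\nm S_K\le M$, then \eqref{milne} has a unique bounded solution, and
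\[
|f_L|+\nm{f-f_L}_{K_0}\le CM,
\]
where $C$ depends only on $K$ and $K_0$.
\end{theorem}

To state the derivative bounds we single out the particles that have met the wall. For $L<\infty$ set
\begin{equation}\label{q}
q=1-\ue^{2V(L,\psi)-2V(\eta,\psi)}\cos^2\phi,\qquad
\cW=\{\phi<0,\ q>0\},\qquad \Sigma=\{\phi<0,\ q=0\}.
\end{equation}
A particle in $\cW$ was reflected at $\eta=L$ with normal speed $\omega=\sqrt q$. A particle in $\Sigma$ touched the wall tangentially. For $L=\infty$ both sets are empty. Define
\[
\Theta_K=\ue^{-K\eta}+\id_{\cW}\,\frac{\ue^{-K(2L-\eta)}}{\omega}.
\]

\begin{theorem}[Weighted Regularity]\label{main2}
Let $\theta\in(0,1)$ and $0<K_0<\min\{1,K\}$. There are $\e_0,C>0$ such that the following holds for $\e\le\e_0$, whenever $1\le L\le\theta R_{\min}/\e$ or $L=\infty$. If
\[
\nm h_{L^\infty}+\nm{(\e+\sin\phi)\p_\phi h}_{L^\infty}+\nm S_K+\nm{\eta\p_\eta S}_K+\nm{\zeta\p_\phi S}_K\le M,
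\]
then almost everywhere
\begin{equation}\label{est-normal}
\zeta|\p_\eta f|+(\zeta+\e)|\p_\phi f|\le CM\,\Theta_{K_0}.
\end{equation}
If also $\nm{\nabla_{\psi,\tau}h}_{L^\infty}+\nm{\nabla_{\psi,\tau}S}_K\le M$, then $|\nabla_\tau f_L|\le CM$ and
\begin{equation}\label{est-tangential}
|\p_\psi f|+|\nabla_\tau(f-f_L)|\le CM\,\Theta_{K_0}.
\end{equation}
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{GW3D} concern $L=\e^{-n}$ with $0<n<2/5$ and a sufficiently small $K_0$. They assume unweighted bounds on the derivatives of $h$ and $S$, and the derivative bound stated there is $C|\ln\e|^8\ue^{-K_0\eta}$. Our range includes every $n<1$, and $n=1$ when $R_{\min}>1$. Applying Theorem \ref{main2} with a slightly larger rate $K_0+\gamma$, we get the bound $CM\ue^{-K_0\eta}$ outside $\cW\cap\{\omega<\ue^{-\gamma L}\}$. By Lemma \ref{geometry}(iii), at each $\eta$ this exceptional set of velocities has measure $O(\ue^{-\gamma L})$.
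\end{remark}

The second term in $\Theta_{K_0}$ is really present.

\begin{theorem}[Sharpness]\label{main3}
Let $\e>0$, $0<L<R_{\min}/\e$, $h=\cos\psi$ and $S=0$. Then $f_L=0$. At each point of $\Sigma$ with $0<\eta<L$ and $\cos\psi\neq0$, the functions $\omega\p_\eta f$ and $\omega\p_\phi f$ have finite nonzero limits from $\cW$. So does $\omega\p_\psi f$ if $R_1\ne R_2$ and $\sin\psi\ne0$, and so does $\omega\p_{\tau_i}f$ if $\psi=0$ and $\p_{\tau_i}R_2\ne0$.
\end{theorem}

\begin{remark}
These data satisfy the hypotheses of \cite[Theorem 1.2]{GW3D}, yet $\zeta\p_\eta f\notin L^\infty$, because $\zeta>0$ on $\Sigma$. That theorem therefore cannot hold as stated. In \cite[Section 4.2]{GW3D} the specular condition is imposed on $\zeta\p_\eta f$, whereas the actual relation at the wall is \eqref{wall} below. Theorem \ref{main2} shows that the resulting singularity has exponentially small amplitude. The same example shows that the constant $C$ in Theorem \ref{main2} cannot tend to zero with $\e$. Moreover no rate $K_0>\min\{1,K\}$ is possible in Theorem \ref{main1}. See Remark \ref{attained}.
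\end{remark}

Without the wall, the estimates extend to every order. Let
\[
\nm G_{k;K}=\sum_{i+j+|\alpha|\le k}\nm{\eta^i\zeta^j\,\p_\eta^i\p_\phi^j\p_{\psi,\tau}^\alpha G}_K .
\]

\begin{theorem}[Higher-Order Regularity]\label{main4}
Let $k\ge1$ and $0<K_0<\min\{1,K\}$. Let $R_1,R_2$ be smooth with bounded derivatives, and assume $\nm h_{W^{k,\infty}_{\phi,\psi,\tau}}+\nm S_{k;K}\le M$. There are $\e_0,C>0$ such that for $\e\le\e_0$ the bounded solution $f^\sharp$ of the half-line problem satisfies
\begin{equation}\label{est-high}
\|f^\sharp_\infty\|_{W^{k,\infty}_\tau}+\|f^\sharp-f^\sharp_\infty\|_{k;K_0}+\|\zeta\p_\eta f^\sharp\|_{k-1;K_0}\le CM .
\end{equation}
For $1\le L\le\theta R_{\min}/\e$, the solution $f$ of \eqref{milne} with the same data satisfies
\begin{equation}\label{est-compare}
|f-f^\sharp|\le CM\ue^{-K_0L}\qquad\text{for }0\le\eta\le L.
\end{equation}
\end{theorem}

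\begin{remark}
In particular $|\p^\alpha_{\psi,\tau}(f^\sharp-f^\sharp_\infty)|\le CM\ue^{-K_0\eta}$ for all $|\alpha|\le k$, with no weight and no condition on $h$ at the grazing set. The decaying part of the solution lies in the same scale of spaces as the source. Its tangential derivatives can therefore serve as the source of a further layer, and the theorem can be iterated. We do not estimate higher derivatives of $f$ itself when $L<\infty$, and we do not revisit the diffusive limit.
\end{remark}

\subsection{Background and Methods}

The flat Milne problem, with $F=0$, and its role in the diffusion approximation are classical \cite{Hopf,BLP,BSS}. Wu and Guo \cite{WG} showed that the flat layer is not an $L^\infty$ approximation in a disk, and introduced the corrected problem on a half-line with a truncated force; see also \cite{LLS}. Our half-line problem is a variant of theirs. Variable curvature was treated in \cite{GW2D} in 2D and in \cite{GW3D} in 3D, by adapting the kinetic distance of Guo, Kim, Tonon and Trescases \cite{GKTT}.

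Wu \cite{Wu1,Wu2} later handled in-flow data, with $L=\e^{-1/2}$ in \cite{Wu2}. He obtained second tangential derivatives after modifying the data near the grazing set. For general data such a bound was thought to require $W^{2,\infty}$ estimates, which are not available \cite[Section 1.2]{Wu2}. Theorem \ref{main4} shows that the weights $\eta^i\zeta^j$ avoid this obstacle. Weighted $C^1$ bounds for a flat Boltzmann layer are proved in \cite{Chen}, and the difficulties of non-convex domains are described in \cite{GWL2}. The square-root singularity in Theorem \ref{main3} is the one known for specular reflection at a convex obstacle \cite{KL,AL}; here the obstacle is the artificial wall.

Our proof has three ingredients.

The first replaces the energy method of \cite{GW3D}, from which the restriction $n<2/5$ arises. The average $\bar f$ solves a scalar integral equation. On the space of constants plus exponentially decaying functions, this equation is a small perturbation of the flat Wiener--Hopf equation, so no conservation law is needed. A barrier function, in the spirit of the maximum principle arguments of \cite{BLP,BSS}, then transfers the result to any finite $L$.

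The second is commutation with $\eta\p_\eta$, $\zeta\p_\phi$, $\p_\psi$ and $\p_{\tau_i}$. Conormal fields of this kind are a standard tool for viscous boundary layers, see for instance \cite{MR}. Modulo multiples of $T$, their commutators with $T$ have coefficients of size $\e/\zeta$. By convexity a characteristic with small $\zeta$ has length $O(\zeta/\e)$, so Gronwall's inequality loses only a constant.

The third concerns the nonlocal term. As in \cite{GW2D,GW3D}, we separate grazing from non-grazing velocities and use the equation for the latter. In those papers the estimate is closed on $\zeta\p_\eta f$, and the velocity integral of $1/\zeta$ produces the logarithm. We close it on $\eta\p_\eta\bar f$. Since $\eta\p_\eta$ commutes with averaging, $1/\zeta$ is never integrated.

\subsection{Notation and Structure}

We write $\mu=\sin\phi$ and $x=\e\eta$. The constants $C,c>0$ are independent of $\e$, $L$, $\tau$ and the data. They may depend on the decay rates, on $\theta$ and $\Upsilon$, on the order of differentiation and on the bounds for $R_i$. We fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\chi_\delta=\chi(\mu/\delta)$ for $0<\delta<1/2$.

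Section 2 describes the characteristics. Theorem \ref{main1} is proved in Section 3, Theorem \ref{main2} in Section 4 and Theorem \ref{main4} in Section 5. The appendix proves Theorem \ref{main3}.

\section{Characteristics}

\subsection{Mild Formulation}

The backward characteristic from $(\eta,\phi)$ is the solution of
\[
\dot X=-\sin\Phi,\qquad \dot\Phi=-F(X,\psi)\cos\Phi,\qquad (X,\Phi)(0)=(\eta,\phi),
\]
where $\Phi$ is replaced by $-\Phi$ when $X$ reaches $L$ with $\Phi<0$. Since $F\le0$, the angle $\Phi$ is nondecreasing and $X$ is concave. Also $|X(s)-\eta|\le s$, and $\zeta$ and $q$ are constant along the characteristic. There is one reflection if the starting point lies in $\cW$, and none otherwise. It occurs at a time $t_L\ge L-\eta$, at which $|\sin\Phi|=\omega$.

Let $t\ge\eta$ be the first time at which $X=0$ and $\Phi\ge0$. Then $\sin\Phi(t)=\zeta$. Define
\[
\cA[h,G]=\ue^{-t}h(\Phi(t),\psi)+\int_0^t\ue^{-s}G(X(s),\Phi(s),\psi)\ud s,
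\]
where the first term is zero if $t=\infty$. A \emph{solution} of \eqref{milne} is a bounded function with $f=\cA[h,\bar f+S]$. The flow preserves the measure $\ue^{-2V}\cos\phi\ud\phi\ud\eta$, so up to null sets this is the same as a bounded weak solution. We have $\cA[1,1]=1$ and
\begin{equation}\label{A-bound}
\nm{\cA[h,G]}_K\le\nm h_{L^\infty}+(1-K)^{-1}\nm G_K\qquad(0\le K<1).
\end{equation}

For $\sigma=\sigma(\eta)$ let $\cK\sigma=\overline{\cA[0,\sigma]}$, and let $p=\overline{\ue^{-t}}$. Solutions of \eqref{milne} correspond, through $\sigma=\bar f$ and $f=\cA[h,\sigma+S]$, to bounded solutions of
\begin{equation}\label{scalar}
\sigma-\cK\sigma=\overline{\cA[h,S]} .
\end{equation}
The function $\cK\sigma$ does not change if $\sigma$ is modified on a null set. We may therefore solve \eqref{scalar} in $L^\infty$ and let the equation fix the pointwise values. Since $t\le2\eta$ when $\mu\ge1/2$,
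\begin{equation}\label{p}
\cK1=1-p,\qquad \tfrac14\ue^{-2\eta}\le p\le\ue^{-\eta}.
\end{equation}
All of this also applies to the flat case $F=0$, $L=\infty$, where we write $\cK_0$ and $p_0$.

\subsection{Estimates along Characteristics}

In this subsection $F=-\e a$, $\e\le1$ and $1\le L\le\infty$. With $y=1-\ue^{-2V}$ we have
\begin{equation}\label{zeta}
\zeta^2=\sin^2\phi+y\cos^2\phi\ge\max\{\mu^2,y\},\qquad c\min\{x,1\}\le y\le C\min\{x,1\}.
\end{equation}
Let $w(\eta)=1+(L-\eta)^{-1/4}$, with $w=1$ if $L=\infty$.

\begin{lemma}\label{geometry}
\textup{(i)} If $\zeta\le1/2$, then $\e t\le C\zeta$.

\textup{(ii)} There is $c_0\in(0,1/2)$ such that $\zeta<c_0\sqrt\e$ implies $X\le1/2$ on $[0,t]$. In particular $\zeta\ge c_0\sqrt\e$ on $\cW$.

\textup{(iii)} On $\cW$ we have
\[
\omega\le|\mu|,\qquad L-\eta\le|\mu|t_L,\qquad \min\{1,\e t_L\}\le C|\mu|,
\]
and $|\mathrm d\mu|/\omega\le|\mathrm d\omega|/|\mu|$ at fixed $(\eta,\psi)$.

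\textup{(iv)} For every $\gamma>0$, $\displaystyle\int_0^t\ue^{-\gamma s}w(X(s))\ud s\le C(\gamma)(|\mu|+\e)^{-1/4}$.
\end{lemma}

\begin{proof}
We may assume $|\mu|<1$. The function $\Xi=\artanh(\sin\Phi)$ satisfies $a_0\e\le\dot\Xi\le a_1\e$, and at a reflection it jumps from $-|\Xi|$ to $|\Xi|$. Since $|\sin\Phi|\le\zeta$, we get $a_0\e t\le2\artanh\zeta$. This proves (i). Part (ii) follows from \eqref{zeta}.

Before the reflection $|\sin\Phi|$ decreases from $|\mu|$ to $\omega$, and $a_0\e t_L\le\artanh|\mu|$. This gives the three inequalities in (iii). The last claim follows from $\omega\ud\omega=\ue^{2V(L)-2V(\eta)}\mu\ud\mu$.

For (iv), let $s_0$ be the time at which $X$ is largest, and put $\xi_0=|\Xi(s_0)|$ and $d=|s-s_0|$. Then $|\Xi(s)|\ge\xi_0+a_0\e d$, while $|\mu|\le\xi_0+a_1\e s_0$. Hence
\[
|\sin\Phi(s)|\ge c\min\{1,|\Xi(s)|\}\ge c(|\mu|+\e)\frac{d}{1+s_0+d}.
\]
Integrate between $s_0$ and $s$, and use $1+s_0+d\le2(1+s)(1+d)$. We obtain
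\[
L-X(s)\ge c(|\mu|+\e)\frac{d^2}{(1+s)(1+d)} .
\]
Thus $w(X(s))\le C(|\mu|+\e)^{-1/4}(1+s)^{1/4}(1+d^{-1/2})$, and (iv) follows.
\end{proof}

\begin{lemma}\label{gronwall}
Let $C_1>0$ and $0<\lambda<1$, and let $\e$ be small depending on them. Suppose that a vector function $Y$ satisfies
\[
|TY+Y|\le C_1\frac\e\zeta|Y|+H
\]
along an arc $s_1<s<s_2$ of a backward characteristic without reflection. Then
\[
|Y(s_1)|\le C\ue^{-\lambda(s_2-s_1)}|Y(s_2)|+C\int_{s_1}^{s_2}\ue^{-\lambda(s-s_1)}H(s)\ud s .
\]
\end{lemma}

\begin{proof}
We have $\frac{\mathrm d}{\mathrm ds}(\ue^{-s}Y)=-\ue^{-s}(TY+Y)$, and $\zeta$ is constant. Gronwall's inequality gives the claim with $\ue^{(C_1\e/\zeta-1)r}$ in place of $C\ue^{-\lambda r}$, where $0\le r\le t$. By Lemma \ref{geometry}(i), $\e r/\zeta\le C+2\e r$. So it suffices that $2C_1\e\le1-\lambda$.
\end{proof}

\section{Well-Posedness and Decay of $\e$-Milne Problem}

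\subsection{Maximum Principle}

\begin{lemma}\label{barrier}
Let $F\le0$.

\textup{(i)} If $L<\infty$, then \eqref{milne} has a unique solution for bounded data, and
\[
|f|\le\nm h_{L^\infty}+C(1+L)^2\nm S_{L^\infty}
\]
with an absolute constant $C$.

\textup{(ii)} If $L=\infty$, then the only bounded solution of $\sigma=\cK\sigma$ is zero.
\end{lemma}

\begin{proof}
(i) By \eqref{p}, $\cK$ is a positive strict contraction. This gives existence, uniqueness and the comparison principle. Let $\beta(\eta)=L+3+(L+2)\eta-\eta^2/2$ and $B=\beta-\mu\beta'-\mu^2$. Then $\beta'\ge2$ and $0\le B\le C(1+L)^2$. Since $T=\mu\p_\eta+F(1-\mu^2)\p_\mu$,
\[
TB+B-\bar B=\tfrac13-F(1-\mu^2)(\beta'+2\mu)\ge\tfrac13 .
\]
Moreover $B(L,\phi)\ge B(L,-\phi)$ for $\phi<0$. Integration along characteristics gives $B\ge\cA[0,\bar B+\frac13]$. Hence $|f|\le\nm h_{L^\infty}+3B\nm S_{L^\infty}$.

(ii) The function $B=2+\eta-\mu\ge1$ satisfies $TB+B-\bar B=-F(1-\mu^2)\ge0$. So $B\ge\cA[1,2+\eta]$, and averaging gives $\cK(2+\eta)\le2+\eta-p$. Let $m=\sup|\sigma|/(2+\eta)$. Then $|\sigma|\le m(2+\eta-p)$. Since $p$ is locally bounded below and $|\sigma|/(2+\eta)\to0$ at infinity, this forces $m=0$.
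\end{proof}

\subsection{Half-Line Problem}

Let $L^\infty_K$ be the space of functions of $\eta>0$ with finite norm $\nm\cdot_K$. We use the following theorem of Krein \cite{Krein}. \emph{Let $\kappa\in L^1(\R)$, and suppose that $1-\hat\kappa$ has no real zero. Then the operator $\sigma\mapsto\sigma-\int_0^\infty\kappa(\cdot-z)\sigma(z)\ud z$ is Fredholm on $L^\infty(0,\infty)$. Its index equals the winding number of $1-\hat\kappa$, up to a sign fixed by the convention for the Fourier transform.}

\begin{lemma}\label{halfline}
Let $L=\infty$ and $0<K<1$. For small $\e$ and data $h\in L^\infty$, $\nm S_K<\infty$, there is a unique solution, and
\[
|f_\infty|+\nm{f-f_\infty}_K\le C\big(\nm h_{L^\infty}+\nm S_K\big).
\]
The constant and the threshold for $\e$ depend only on $K$, $\sup a$ and $\sup|\p_xa|$.
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{barrier}(ii). We look for a solution of \eqref{scalar} in the form $\sigma=f_\infty+\rho$. By \eqref{A-bound} and \eqref{p}, it is enough to show that
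\[
\mathcal B:\R\times L_K^\infty\to L_K^\infty,\qquad \mathcal B(f_\infty,\rho)=f_\infty\,p+\rho-\cK\rho,
\]
has a uniformly bounded inverse. Indeed, then $f-f_\infty=\cA[h-f_\infty,\rho+S]$, and \eqref{A-bound} applies again.

\step{Step 1: The flat operator $\mathcal B_0$.}
Extend $\rho$ by zero to $\eta\le0$. Then
\[
\cK_0\rho(\eta)=\frac12\int_0^\infty\!\!\int_{-1}^1\rho(\eta-\nu s)\ue^{-s}\ud\nu\ud s=(\kappa*\rho)(\eta),\qquad \kappa(z)=\frac12\int_{|z|}^\infty\frac{\ue^{-s}}s\ud s .
\]
For $|\operatorname{Im}\xi|<1$,
\[
1-\hat\kappa(\xi)=\frac{\xi^2}{1+\xi^2}\,Q(\xi),\qquad Q(\xi)=(1+\xi^2)\int_0^1\frac{\nu^2\ud\nu}{1+\xi^2\nu^2}.
\]
In this strip $\operatorname{Re}(1+\xi^2\nu^2)>0$, so $Q$ has no zero. Also $Q>0$ on $\R$, and $Q\to1$ at infinity uniformly in $|\operatorname{Im}\xi|\le K$. So $Q$ has winding number $0$ along $\R+iK$. The rational factor has winding number $-1$ along that line.

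Krein's theorem, applied to $\ue^{Kz}\kappa(z)$, shows that $I-\cK_0$ is Fredholm on $L^\infty_K$ with index $\pm1$. It is injective by Lemma \ref{barrier}(ii), so its range has codimension one. By the same lemma $p_0=(I-\cK_0)1$ is not in this range. Hence $\mathcal B_0$ is an isomorphism.

\step{Step 2: Perturbation.}
Continue the characteristics into $X<0$, using \eqref{a}. They remain concave. Thus for $\eta>0$ the conditions $s<t$ and $X(s)>0$ are equivalent, and
\[
\cK\rho(\eta)=\frac1{4\pi}\int_0^\infty\!\!\int_{-\pi}^{\pi}\!\int_{-1}^1\rho(X(s))\,\ue^{-s}\ud\mu\ud\psi\ud s .
\]
The function $v=\sin\Phi$ satisfies $\dot v=\e a(\e X)(1-v^2)$ and $v(0)=\mu$. In the time $\e s$, the pair $(\e X,v)$ solves an $\e$-independent system with Lipschitz coefficients. Hence $\p_\mu v=1+O(\e s)$ for $\e s\le1$.

Write $X(s)=\eta-\nu s$, where $\nu=s^{-1}\int_0^sv$. Then $\nu=\pm1$ at $\mu=\pm1$. So for $\e s\le c$ the map $\mu\mapsto\nu$ is a diffeomorphism of $[-1,1]$ with Jacobian $1+O(\e s)$. Therefore
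\[
\Big|\int_{-1}^1\rho(X(s))\ud\mu-\int_{-1}^1\rho(\eta-\nu s)\ud\nu\Big|\le C\e s\sup_{|z-\eta|\le s}|\rho(z)| .
\]
For $\e s\ge c$ this inequality is trivial. Integrating against $\ue^{-s}$ gives $\nm{(\cK-\cK_0)\rho}_K\le C\e\nm\rho_K$. The choice $\rho=\id_{(0,\infty)}$ gives $|p-p_0|\le C\e$, and with \eqref{p} we get $\nm{p-p_0}_K\le C\e^{1-K}$. Thus $\nm{\mathcal B-\mathcal B_0}\le C\e^{1-K}$, and a Neumann series inverts $\mathcal B$.
\end{proof}

\subsection{Exponential Decay}

\begin{proof}[Proof of Theorem \ref{main1} and of \eqref{est-compare}]
Dividing $\e,R_1,R_2$ by $R_{\min}$ does not change the problem, so let $R_{\min}=1$. Choose $K_0<K_1<\min\{1,K\}$ and then $\theta<1$ with $\theta K_1>K_0$. The bounds for $a$ and $\p_xa$ depend only on $\theta$. If $\theta L<1$, or if $\e$ exceeds the threshold of Lemma \ref{halfline}, then $L\le C$ and Lemma \ref{barrier}(i) suffices.

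Otherwise let $L_1=\min\{L,\theta/\e\}$, so that $L_1\ge\theta L\ge1$. Extend $S$ by zero, and let $f^\sharp=f_\infty^\sharp+g^\sharp$ be the half-line solution. Lemma \ref{halfline} gives $|f^\sharp_\infty|+\|g^\sharp\|_{K_1}\le CM$. Take a cut-off $\vartheta(\eta)$ with $|\vartheta'|\le C$, equal to $1$ on $[0,L_1-1]$ and to $0$ beyond $L_1-\frac12$. The two forces agree on its support. Hence $f^\sharp_\infty+\vartheta g^\sharp$ solves \eqref{milne} with boundary data $h$ and source $\vartheta S+\mu\vartheta'g^\sharp$. This source differs from $S$ by at most $CM\ue^{-K_1L_1}$. By Lemma \ref{barrier}(i),
\begin{equation}\label{compare}
|f-f^\sharp_\infty-\vartheta g^\sharp|\le CM(1+L)^2\ue^{-K_1L_1}\le CM\ue^{-K_0L}.
\end{equation}
Thus $\|f-f_\infty^\sharp\|_{K_0}\le CM$ and $|f_L-f^\sharp_\infty|\le CM\ue^{-K_0L}$. This proves Theorem \ref{main1}.

In the setting of \eqref{est-compare}, the number $\theta$ and the extension of $S$ are given, and $L_1=L$. Then \eqref{compare} holds without any condition on $\theta$, and it implies \eqref{est-compare}.
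\end{proof}

\section{Regularity of $\e$-Milne Problem}

From now on $\e$ is small, and either $1\le L\le\theta R_{\min}/\e$ or $L=\infty$. In both cases $F=-\e a$.

\subsection{Preliminaries}

We use the vector fields
\[
Z_1=\eta\p_\eta,\qquad Z_2=\zeta\p_\phi,\qquad Z_3=\p_\psi,\qquad Z_4=\p_{\tau_1},\qquad Z_5=\p_{\tau_2}.
\]
From \eqref{zeta} and $\sin\phi\,\p_\eta=T+\e a\cos\phi\,\p_\phi$ we obtain
\begin{equation}\label{normal}
\zeta\p_\eta=\frac\mu\zeta\,T+\frac\e\zeta\Big(\frac yx\cos^2\phi\,Z_1+\frac\mu\zeta\,a\cos\phi\,Z_2\Big).
\end{equation}
Since $T\zeta=0$, a direct computation gives
\begin{align*}
[Z_1,T]&=-T-\frac\e\zeta(a+Z_1a)\cos\phi\,Z_2,\\
[Z_2,T]&=\cos\phi\,\zeta\p_\eta+\e a\mu\,Z_2,\\
[Z_j,T]&=-\frac\e\zeta(Z_ja)\cos\phi\,Z_2\qquad(j\ge3).
\end{align*}
Together with \eqref{normal}, this shows that for all $j$
\begin{equation}\label{comm}
[Z_j,T]=c_jT+\frac\e\zeta\big(c_{j1}Z_1+c_{j2}Z_2\big),\qquad |c_j|+|c_{j1}|+|c_{j2}|\le C .
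\end{equation}

Averages over non-grazing velocities gain one derivative.

\begin{lemma}\label{nongrazing}
There are smooth functions $m_1(\phi),m_2(\phi)$, depending only on $\delta$, such that if $u$ and $G$ are bounded and $Tu+u=G$, then
\[
\p_\eta\overline{(1-\chi_\delta)u}=\overline{m_1(G-u)}-\e\,\overline{a\,m_2u}.
\]
\end{lemma}

\begin{proof}
Multiply the equation by $m_1=(1-\chi_\delta)/\sin\phi$, average, and integrate by parts in $\phi$. The boundary terms carry the factor $\cos^2\phi$ and vanish. The formula follows with $m_2=\p_\phi(m_1\cos^2\phi)/\cos\phi$.
\end{proof}

\subsection{Mild Formulation of Derivatives}

We first treat the equation without the nonlocal term. Define
\[
[h]=\nm h_{L^\infty}+\nm{(\e+\mu)\p_\phi h}_{L^\infty},\qquad
[G]_K=\nm{(1+\eta)G}_K+\nm{w^{-1}Z_1G}_K+\nm{Z_2G}_K .
\]

\begin{lemma}\label{transport}
Let $0<K<1$, $[h]+[G]_K\le1$ and $u=\cA[h,G]$. Then $\nm{(1+\eta)u}_K\le C$, and the weak derivatives of $u$ satisfy
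\begin{align}
\zeta|\p_\eta u|+(\zeta+\e)|\p_\phi u|&\le C\Theta_K,\label{t1}\\
\overline{\chi_\delta|Z_1u|}&\le C\delta^{1/4}w\,\ue^{-K\eta},\label{t2}
\end{align}
with $C$ independent of $\delta$. If also $\nm{Z_jh}_{L^\infty}+\nm{Z_jG}_K\le1$ for some $j\ge3$, then
\begin{equation}\label{t3}
|Z_ju|\le C\Theta_K,\qquad \overline{|Z_ju|}\le C\ue^{-K\eta}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $u$ follows as in \eqref{A-bound}, because $1+\eta\le(1+s)(1+X(s))$. Fix $\lambda\in(K,1)$.

\step{Step 0: Reduction to smooth data.}
Replace $G$ by $(1-\chi(n\eta))\,G(\min\{\eta,L-1/n\},\cdot)$ if $L<\infty$, and by $(1-\chi(n\eta))\chi(\eta/n)G$ if $L=\infty$. Then mollify $G$ and $h$ on a much smaller scale, in $(\eta,\phi)$ and, for \eqref{t3}, in the variable of $Z_j$. The norms grow by at most a fixed factor, and the corresponding functions $u$ converge as $n\to\infty$. The pointwise majorants below are locally integrable in $0<\eta<L$, so they pass to the weak derivatives of the limit. We may thus assume that the data are smooth.

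Then $u$ is $C^1$ except on $\Sigma$, at $(\eta,\phi)=(0,0)$ and $(L,0)$, and possibly at $\phi=-\pi/2$. It is continuous across $\Sigma$, since the jump of $\Phi$ at the wall tends to zero with $\omega$. For $\eta<L$ the set $\Sigma$ is a $C^1$ graph over $(\eta,\psi,\tau)$. Hence locally integrable classical derivatives off $\Sigma$ are the weak derivatives.

\step{Step 1: Boundary values.}
Let $Y=(Z_1u,Z_2u)$. At $\eta=0$, $\phi>0$ we have $\zeta=\mu$ and $|Y|\le\zeta/(\zeta+\e)$. At the wall $u$ is even in $\phi$. So $|Z_ju|$ is even there for $j\ge2$, and
\begin{equation}\label{wall}
\p_\eta u(L,\phi)-\p_\eta u(L,-\phi)=\frac{Tu(L,\phi)+Tu(L,-\phi)}{\sin\phi}.
\end{equation}
Since $L|Tu|=L|G-u|\le C\ue^{-KL}$ at the wall, $|Y|$ changes by at most $C\omega^{-1}\ue^{-KL}$ at a reflection.

\step{Step 2: Estimate of $Y$.}
By \eqref{comm},
\begin{equation}\label{commuted}
(T+1)Z_ju=Z_jG-c_j(G-u)-\frac\e\zeta\big(c_{j1}Z_1u+c_{j2}Z_2u\big).
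\end{equation}
Hence $|TY+Y|\le C\frac\e\zeta|Y|+Cw\ue^{-K\eta}$. Put $P=\id_\cW\,\omega^{-1}\ue^{-KL-\lambda t_L}$, and note that $P\le\Theta_K$. Lemma \ref{gronwall}, used before and after the reflection, gives
\begin{equation}\label{Y0}
|Y|\le C\frac{\zeta}{\zeta+\e}\ue^{-\lambda t}+C\ue^{-K\eta}\int_0^t\ue^{-(\lambda-K)s}w(X(s))\ud s+CP .
\end{equation}
By Lemma \ref{geometry}(iv),
\begin{equation}\label{Y1}
|Y|\le C(|\mu|+\e)^{-1/4}\ue^{-K\eta}+CP .
\end{equation}
We claim that also
\begin{equation}\label{Y2}
\frac\e\zeta|Y|\le C\ue^{-K\eta}+C\sqrt\e\,P .
\end{equation}
If $\zeta\ge c_0\sqrt\e$, this follows from \eqref{Y1}. If $\zeta<c_0\sqrt\e$, then $P=0$, $w(X)\le C$ and $t\le C\zeta/\e$ by Lemma \ref{geometry}(i),(ii). In that case \eqref{Y0} gives $|Y|\le C\ue^{-K\eta}\zeta/\e$, as claimed.

By \eqref{normal} and \eqref{Y2}, $\zeta|\p_\eta u|+\e|\p_\phi u|\le C\Theta_K$.

\step{Step 3: Estimate of $Z_ju$ for $j\ge2$.}
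Insert \eqref{Y2} into \eqref{commuted}. This gives $|(T+1)Z_ju|\le C\ue^{-K\eta}+C\sqrt\e P$. At time $s$ on the characteristic, $P$ equals $\ue^{\lambda s}$ times its initial value if $s<t_L$, and it vanishes afterwards. Since $|Z_ju|$ has no jump at the wall, we get $|Z_ju|\le C\ue^{-K\eta}+C\sqrt\e\,t_LP$. By Lemma \ref{geometry}(iii),
\[
\sqrt\e\,t_L\ue^{-(\lambda-K)t_L}\le C\min\{1,\e t_L\}^{1/2}\le C|\mu|^{1/2}.
\]
Using $t_L\ge L-\eta$, we conclude that
\begin{equation}\label{Zj}
|Z_ju|\le C\ue^{-K\eta}+C\,\id_\cW\frac{|\mu|^{1/2}}\omega\ue^{-K(2L-\eta)} .
\end{equation}
This completes \eqref{t1} and proves the first part of \eqref{t3}.

\step{Step 4: Velocity averages.}
We use Lemma \ref{geometry}(iii) twice more. First,
\[
\int\id_\cW\frac{|\mu|^{1/2}}\omega\ud\mu\le\int_0^1\frac{\ud\omega}{\omega^{1/2}}=2 .
\]
So \eqref{Zj} gives the second part of \eqref{t3}. Next, $\ue^{-\lambda t_L}\le Ct_L^{-1/4}\le C|\mu|^{1/4}w(\eta)$, whence
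\[
\int_{|\mu|\le2\delta}P\ud\mu\le Cw\,\ue^{-K\eta}\int_0^{2\delta}\frac{\ud\omega}{\omega^{3/4}}\le C\delta^{1/4}w\,\ue^{-K\eta}.
\]
The first term in \eqref{Y1} contributes at most $C\delta^{3/4}\ue^{-K\eta}$. This proves \eqref{t2}.
\end{proof}

\subsection{Estimate of Derivatives}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M=1$ and $K_0<K_1<K_2<\min\{1,K\}$. Put $g=f-f_L$ and $\rho=\bar g$, so that
\begin{equation}\label{g}
g=\cA[h-f_L,\rho+S].
\end{equation}
By Theorem \ref{main1}, or Lemma \ref{halfline} if $L=\infty$, we have $|f_L|+\nm g_{K_2}\le C$. Also $[h-f_L]+[S]_{K_1}\le C$.

\step{Step 1: Normal derivative of the average.}
Let $\cK_\delta\sigma=\overline{\chi_\delta\cA[0,\sigma]}$. Averaging \eqref{g} gives
\begin{equation}\label{split}
\rho-\cK_\delta\rho=\overline{\chi_\delta\cA[h-f_L,S]}+\overline{(1-\chi_\delta)g}.
\end{equation}
The right side is bounded by $C(\delta)$ in the norm $[\,\cdot\,]_{K_1}$. For the first term this is Lemma \ref{transport}. For the second it follows from Lemma \ref{nongrazing} and $K_1<K_2$.

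Lemma \ref{transport} also gives $[\cK_\delta\sigma]_{K_1}\le C\delta^{1/4}[\sigma]_{K_1}$, and clearly $\nm{\cK_\delta\sigma}_{L^\infty}\le2\delta\nm\sigma_{L^\infty}$. Fix $\delta$, independently of $\e$ and $L$, so that both factors are at most $1/2$. Then the Neumann series for \eqref{split} converges in both norms, and its sum is $\rho$. Therefore
\[
[\rho]_{K_1}\le C .
\]
No a priori differentiability of $\rho$ has been used.

\step{Step 2: Derivatives in $\eta$, $\phi$ and $\psi$.}
Apply Lemma \ref{transport} to \eqref{g}. This gives \eqref{est-normal}. Since $\p_\psi\rho=0$, it also gives the bound for $\p_\psi f$ in \eqref{est-tangential}.

\step{Step 3: Derivatives in $\tau$.}
Indicate the parameter by a superscript. Fix $\tau$, and for $\tau'$ in a ball around $\tau$ set
\[
u^{\tau'}=\cA^{\tau'}\big[h^{\tau'}-f_L^\tau,\ \rho^\tau+S^{\tau'}\big],\qquad b=\overline{u^{\tau'}}-\overline{u^\tau}.
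\]
Here $f_L^\tau$ and $\rho^\tau$ are frozen, so \eqref{t3} applies in the variable $\tau'$. It gives $|b|\le C|\tau'-\tau|\ue^{-K_1\eta}$. By continuity this holds for every $\eta>0$, including $\eta=L$.

The difference $\sigma=\bar f^{\tau'}-\bar f^\tau$ satisfies $\sigma-\cK^{\tau'}\sigma=b$. Thus $\cA^{\tau'}[0,\sigma]$ has average $\sigma-b$, and it solves \eqref{milne} at $\tau'$ with zero boundary data and source $b$. Theorem \ref{main1}, or Lemma \ref{halfline}, yields
\[
|\sigma(L)|+\nm{\sigma-\sigma(L)}_{K_0}\le C|\tau'-\tau| .
\]
This says that $|\nabla_\tau f_L|+\nm{\nabla_\tau\rho}_{K_0}\le C$. A last application of \eqref{t3} to \eqref{g} proves \eqref{est-tangential}.
\end{proof}

\section{Higher-Order Regularity}

In this section $L=\infty$, the $R_i$ are smooth, and we drop the superscript $\sharp$.

\subsection{Preliminaries}

For a word $I=(i_1,\dots,i_n)$ write $Z^I=Z_{i_1}\cdots Z_{i_n}$ and $|I|=n$. Let $|I|_\tau$ be the number of letters equal to $4$ or $5$. Let $\cN$ be the set of words that contain the letter $1$ or $2$. Let $\cR$ be the algebra generated by
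\[
\sin\phi,\quad\cos\phi,\quad\zeta,\quad\frac{\sin\phi}\zeta,\quad Z^Ia,\quad Z^I\Big(\frac yx\Big),\quad\frac{Z^Iy}{\zeta^2},
\]
where $I$ runs over all words, including the empty one.

\begin{lemma}\label{algebra}
Each element of $\cR$ is bounded uniformly in $\e$. Moreover $Z_j\zeta/\zeta\in\cR$ and $Z_j\cR\subset\cR$. For each word $I$,
\begin{equation}\label{comm-high}
TZ^I=Z^IT+\sum_{|J|<|I|}c_{IJ}Z^JT+\frac\e\zeta\sum_{J\in\cN,\ |J|\le|I|}c'_{IJ}Z^J,
\end{equation}
where $c_{IJ},c'_{IJ}\in\cR$ and only words with $|J|_\tau\le|I|_\tau$ occur.
\end{lemma}

\begin{proof}
Both $a$ and $y$ are $\e$-independent functions of $(x,\psi,\tau)$, and $Z_1=x\p_x$. For bounded $x$ the quotient $y/x$ is smooth and bounded below. For large $x$, $a$ does not depend on $x$, and $V$ is affine in $x$ with slope at least $a_0$. Hence $|Z^Ia|\le C$ and $|Z^Iy|\le Cy$. By \eqref{zeta}, all generators are bounded. Also by \eqref{zeta},
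\[
\frac{Z_2\zeta}\zeta=(1-y)\cos\phi\,\frac{\sin\phi}\zeta,\qquad
\frac{Z_j\zeta}\zeta=\frac{\cos^2\phi}2\,\frac{Z_jy}{\zeta^2}\quad(j\ne2).
\]
These belong to $\cR$, and it follows that $Z_j$ maps each generator into $\cR$. The coefficients in \eqref{comm} belong to $\cR$. Now \eqref{comm-high} follows by induction from
\[
TZ_jZ^I=(Z_j-c_j)TZ^I-\frac\e\zeta(c_{j1}Z_1+c_{j2}Z_2)Z^I .\qedhere
\]
\end{proof}

Define
\[
\nm G_{k,l;K}=\sum_{|I|\le k,\ |I|_\tau\le l}\nm{Z^IG}_K .
\]
By Lemma \ref{algebra}, $\nm\cdot_{k,k;K}$ is equivalent to $\nm\cdot_{k;K}$, uniformly in $\e$. Let $\nm h_{k,l}$ be the sum of the $L^\infty$ norms of the ordinary derivatives of $h$ of order at most $k$, with at most $l$ derivatives in $\tau$.

\subsection{Mild Formulation of Higher Derivatives}

\begin{lemma}\label{transport-high}
Let $k\ge1$, $l\ge0$ and $0<K<1$. For small $\e$, the function $u=\cA[h,G]$ satisfies
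\[
\nm u_{k,l;K}+\nm{\e\p_\phi u}_{k-1,l;K}+\nm{\zeta\p_\eta u}_{k-1,l;K}\le C\big(\nm h_{k,l}+\nm G_{k,l;K}\big).
\]
\end{lemma}

\begin{proof}
Normalize the sum of the norms on the right to $1$. The cut-offs in Step 0 of Lemma \ref{transport} have bounded $Z_1$-derivatives of all orders, so we may take the data smooth. Then $t<\infty$ and $u$ is smooth for $\phi>-\pi/2$, away from the grazing set. By induction on $k$, starting from \eqref{A-bound}, we may assume $\nm u_{k-1,l;K}\le C$.

Consider the words with $|I|\le k$ and $|I|_\tau\le l$. Let $Y$ be the vector of those $Z^Iu$ for which $I\in\cN$. By \eqref{comm-high} and $Tu=G-u$, for every word under consideration,
\begin{equation}\label{high-ode}
|(T+1)Z^Iu|\le C\frac\e\zeta|Y|+C\ue^{-K\eta}.
\end{equation}
At $\eta=0$, $\phi>0$, the function $Z^Iu$ vanishes if $I$ contains the letter $1$. Otherwise it equals $Z^Ih$ with $Z_2=\sin\phi\,\p_\phi$. Hence $|Y|\le C\zeta$ there. Lemma \ref{gronwall} and Lemma \ref{geometry}(i) give
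\[
|Y|\le C\ue^{-K\eta}\big(\zeta+\min\{1,t\}\big)\le C\ue^{-K\eta}\min\{1,\zeta/\e\}.
\]
So the right side of \eqref{high-ode} is at most $C\ue^{-K\eta}$, and \eqref{A-bound} bounds every $Z^Iu$.

Finally, $\e\p_\phi u=\frac\e\zeta Z_2u$, and $\zeta\p_\eta u$ is given by \eqref{normal}. By Lemma \ref{algebra}, the derivatives of these two functions that enter the statement are bounded by $C\frac\e\zeta|Y|+C\ue^{-K\eta}\le C\ue^{-K\eta}$.
\end{proof}

\subsection{Estimate of Higher Derivatives}

\begin{proof}[Proof of Theorem \ref{main4}]
It remains to prove \eqref{est-high}. Write $g=f-f_\infty$ and $\rho=\bar g$. We show that for $0\le l\le k$ and all $0<K_0<K<1$,
\begin{equation}\label{induction}
\nm{f_\infty}_{W^{l,\infty}}+\nm\rho_{k,l;K_0}\le C\big(\nm h_{k,l}+\nm S_{k,l;K}\big)
\end{equation}
when $\e$ is small. By \eqref{g} and Lemma \ref{transport-high}, the bound \eqref{induction} implies the same bound for $\nm g_{k,l;K_0}$ and, if $k\ge1$, for $\nm{\e\p_\phi f}_{k-1,l;K_0}$ and $\nm{\zeta\p_\eta f}_{k-1,l;K_0}$. The case $l=k$ is then \eqref{est-high}. Normalize the sum of the norms of the data to $1$, and fix $K_1\in(K_0,K)$.

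\step{Step 1: The case $l=0$.}
We use induction on $k$. The case $k=0$ is Lemma \ref{halfline}. Suppose $\nm g_{k-1,0;K_1}\le C$, and consider \eqref{split}. By Lemma \ref{nongrazing},
\[
Z_1\overline{(1-\chi_\delta)g}=\eta\,\Big(\overline{m_1(\rho+S-g)}-\e\,\overline{a\,m_2g}\Big).
\]
The field $Z_1$ commutes with averaging and with multiplication by functions of $\phi$. So this identity and Lemma \ref{transport-high} bound the right side of \eqref{split} by $C(\delta)$ in $\nm\cdot_{k,0;K_0}$. For the same reason, Lemma \ref{transport-high} gives
\[
\nm{\cK_\delta\sigma}_{k,0;K_0}\le C\delta\nm\sigma_{k,0;K_0}.
\]
For a small fixed $\delta$, the Neumann series yields $\nm\rho_{k,0;K_0}\le C$.

\step{Step 2: Induction on $l$.}
Let $1\le l\le k$, and assume \eqref{induction} for $l-1$ and all admissible orders. By Theorem \ref{main2}, $f'=\p_{\tau_i}f$ exists, is bounded, and tends to $\p_{\tau_i}f_\infty$ as $\eta\to\infty$. Differentiating the weak formulation, as in \cite{GW3D}, we see that $f'$ is the solution of the half-line problem with data
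\[
h'=\p_{\tau_i}h,\qquad S'=\p_{\tau_i}S+(\p_{\tau_i}a)\cos\phi\;\e\p_\phi f .
\]
The case $(k,l-1)$ gives $\nm{\e\p_\phi f}_{k-1,l-1;K_1}\le C$. Hence $\nm{h'}_{k-1,l-1}+\nm{S'}_{k-1,l-1;K_1}\le C$. The case $(k-1,l-1)$, applied to $f'$, now gives
\[
\nm{\p_{\tau_i}f_\infty}_{W^{l-1,\infty}}+\nm{\p_{\tau_i}\rho}_{k-1,l-1;K_0}\le C .
\]
Together with Step 1, this is \eqref{induction} for $(k,l)$.
\end{proof}

\appendix

\section{An Explicit Solution}

\begin{proof}[Proof of Theorem \ref{main3}]
The characteristics do not change under $\psi\mapsto\psi+\pi$, while $\cos\psi$ changes sign. So $\cA[\cos\psi,0]$ has zero average, and the solution is
\[
f=\ue^{-t}\cos\psi,\qquad f_L=0 .
\]
Fix a point $z\in\Sigma$ with $0<\eta<L$. The force \eqref{T} is regular slightly beyond $L$. Let $t^*$ be the exit time when the wall is removed. It is $C^1$ near $z$, because the characteristic meets $\eta=0$ transversally.

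From a point of $\cW$ near $z$, the unreflected characteristic crosses $X=L$ with $\sin\Phi=-\omega$ and returns with $\sin\Phi=\omega$. From then on it follows the reflected one. Parametrize the excursion by $v=\sin\Phi$. Since $\dot v=|F|(1-v^2)$,
\[
t=t^*-\int_{-\omega}^{\omega}\frac{\ud v}{|F(X,\psi)|(1-v^2)},\qquad\text{where}\quad V(X,\psi)=V(L,\psi)+\frac12\ln\frac{1-v^2}{1-q}.
\]
The integrand is $C^1$ in $(v,q,\psi,\tau)$, and $\omega=\sqrt q$. Hence, for any first-order partial derivative $\p$,
\[
\omega\,\p f\longrightarrow\frac{f(z)}{|F(L,\psi)|}\,\p q(z)\qquad\text{as the point tends to $z$ within $\cW$.}
\]
Here $f(z)\ne0$ if $\cos\psi\ne0$. On $\Sigma$ we compute from \eqref{q} that
\[
\p_\eta q=2|F|,\qquad \p_\phi q=2\tan\phi,\qquad
\p_\psi q=-2\sin(2\psi)\ln\frac{(R_1-\e\eta)(R_2-\e L)}{(R_1-\e L)(R_2-\e\eta)},
\]
and, at $\psi=0$,
\[
\p_{\tau_i}q=\frac{2\e(L-\eta)\,\p_{\tau_i}R_2}{(R_2-\e\eta)(R_2-\e L)} .
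\]
Each of these is nonzero under the corresponding hypothesis of the theorem.
\end{proof}

\begin{remark}\label{attained}
The solution above equals $\ue^{-\eta}\cos\psi$ at $\phi=\pi/2$. For $K<1$, the data $h=0$ and $S=\ue^{-K\eta}\cos\psi$ give in the same way $f=(1-K)^{-1}(\ue^{-K\eta}-\ue^{-\eta})\cos\psi$ at $\phi=\pi/2$. So Theorem \ref{main1} fails for $K_0>\min\{1,K\}$.

Return to $h=\cos\psi$, $S=0$, and let $\psi=0$ and $\ell=R_2/\e$. Outside $\cW$ we have $t=\ell\zeta-(\ell-\eta)\sin\phi$, since this function satisfies $Tt=1$ and vanishes on the in-flow boundary. Hence
\[
\zeta\p_\eta t=\sqrt{1-\zeta^2}\cos\phi+\zeta\sin\phi\ge1-2\zeta^2,
\]
and $\zeta|\p_\eta f|\ge\frac12\ue^{-t}$ there when $\zeta\le1/2$. So the weight $\zeta$ in front of $\p_\eta f$ has the right order at the grazing set. For $L\ge1$ and small $\e$, the point $\eta=0$, $\sin\phi=-1/(2\ell)$ lies outside $\cW$. At that point $t=1$ and
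\[
\zeta|\p_\phi f|=\ue^{-1}\cos\phi,\qquad |\p_{\tau_i}f|=\ue^{-1}|\p_{\tau_i}\ln R_2| .
\]
Thus the bounds of order one in Theorem \ref{main2} are attained. The last identity also shows that the tangential estimate requires a bound on $\nabla_\tau\ln R_i$, which in our setting comes from uniform convexity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} G. An and D. Lee, \emph{Optimal $C^{1/2}$ regularity of the Boltzmann equation in non-convex domains}, arXiv:2507.07353.

\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, \emph{Diffusion approximation and computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979), 53--157.

\bibitem{Chen} H. Chen, \emph{On regularity of a kinetic boundary layer}, arXiv:2406.06916.

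\bibitem{GKTT} Y. Guo, C. Kim, D. Tonon and A. Trescases, \emph{Regularity of the Boltzmann equation in convex domains}, Invent. Math. 207 (2017), 115--290.

\bibitem{GW2D} Y. Guo and L. Wu, \emph{Geometric correction in diffusive limit of neutron transport equation in 2D convex domains}, arXiv:1605.02362.

\bibitem{GW3D} Y. Guo and L. Wu, \emph{Regularity of Milne problem with geometric correction in 3D}, arXiv:1610.00172. Theorem and section numbers refer to this version.

\bibitem{GWL2} Y. Guo and L. Wu, \emph{$L^2$ diffusive expansion for neutron transport equation}, arXiv:2301.11996.

\bibitem{Hopf} E. Hopf, \emph{Mathematical Problems of Radiative Equilibrium}, Cambridge University Press, 1934.

\bibitem{KL} C. Kim and D. Lee, \emph{H\"older regularity of the Boltzmann equation past an obstacle}, arXiv:2111.07558.

\bibitem{Krein} M. G. Krein, \emph{Integral equations on a half-line with kernel depending upon the difference of the arguments}, Amer. Math. Soc. Transl. (2) 22 (1962), 163--288.

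\bibitem{LLS} Q. Li, J. Lu and W. Sun, \emph{Validity and regularization of classical half-space equations}, arXiv:1606.01311.

\bibitem{MR} N. Masmoudi and F. Rousset, \emph{Uniform regularity for the Navier--Stokes equation with Navier boundary condition}, Arch. Ration. Mech. Anal. 203 (2012), 529--575.

\bibitem{Wu1} L. Wu, \emph{Boundary layer of transport equation with in-flow boundary}, arXiv:1805.08652.

\bibitem{Wu2} L. Wu, \emph{Asymptotic analysis of transport equation in bounded domains}, arXiv:2002.02766.

\bibitem{WG} L. Wu and Y. Guo, \emph{Geometric correction for diffusive expansion of steady neutron transport equation}, Comm. Math. Phys. 336 (2015), 1473--1553.

\end{thebibliography}

\end{document}
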